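# A Stable Regular Horizonless Object with a Single Photon Ring in Causal Nonlinear Electrodynamics with a Scalar Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular horizonless ultracompact objects (HUCOs) charged under nonlinear electrodynamics (NED) can have one unstable photon ring and no stable one, which would let them escape the light-ring argument against black hole mimickers. In the known examples, however, this happens because the effective photon metric changes signature on a singular sphere, and regular centers in pure NED are now known to be linearly unstable. Can a regular object have a single photon ring and also be causal and stable? We show that it can, once NED includes a scalar field with a Dirac-Born-Infeld coupling. One fixed Lagrangian has an exact magnetically charged solution of every mass, with a smooth horizonless metric that obeys all the standard energy conditions. The two photon polarizations share a complete optical geometry with exactly one photon ring, which is unstable. No field of the theory has a stable light ring. The conserved energy of the coupled gravitational, electromagnetic and scalar perturbations is a sum of squares, so there are no growing modes in any multipole. For a suitable asymptotic value of the scalar, the shadow radius tends to the Schwarzschild value when the mass is small compared with the nonlinearity length.

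## I. Introduction

The singularities inside the black holes of general relativity have long motivated the search for regular objects that look the same from outside. Horizonless candidates face a general obstacle. If such an object is smooth and has an unstable light ring, it also has a stable one [1], apart from degenerate cases [2]. Waves trapped at the stable ring decay very slowly, and this has been argued to cause a nonlinear instability [3,4]. Numerical evolutions have found that instability in some models [5] but not in others [6].

Nonlinear electrodynamics (NED) suggests a way around the obstacle. It supports regular magnetically charged spacetimes [7], and its photons follow an effective metric [8]. Kumar Walia [9] showed that the Bardeen and Ghosh-Culetu horizonless ultracompact objects (HUCOs) have, for large enough charge, a single unstable photon ring and a shadow. He proposed NED-charged HUCOs as alternatives to black holes and left their stability open. Murk and Soranidis [10] independently found an odd number of light rings in three such models.

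Later work shows that the proposal cannot be realized in pure NED. The shadows of Ref. [9] arise because rays end on a singular sphere of the effective metric, and just inside that sphere the squared angular speed of light is negative. De Felice and Tsujikawa [11] showed that this Laplacian instability accompanies regular centers in $\mathcal L(\mathcal F)$ theories. Capuano and Longo [12] extended the result to dyons and to Lagrangians of both invariants. Russo and Townsend [13] showed that causal NED has no regular spherical black holes either. Horizonless Born-Infeld solutions can have a single photon sphere, but they are naked singularities [14].

A scalar field improves the situation. Regular Einstein-Maxwell-scalar solitons exist if the gauge coupling diverges or vanishes at the center [15,16]. Their photons follow the background metric, however, so their light rings again come in pairs. The analysis of Ref. [17] therefore keeps only the solutions with no light ring at all.

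We address three questions. (i) Can a causal theory have a regular horizonless solution with one unstable photon ring and no stable light ring of any kind? (ii) Can that solution be stable under all coupled linear perturbations, and not only at short wavelengths? (iii) Can one Lagrangian give a shadow of black hole size over a wide range of masses? We answer all three affirmatively. To our knowledge, no earlier solution satisfies both (i) and (ii).

The construction combines several known ideas:

- The Dirac-Born-Infeld (DBI) spike of Callan and Maldacena and of Gibbons [18] has an infinitely deep optical throat [19], but its energy is infinite.
- First-order flows governed by a superpotential $W$ give gravitating charged solutions [20], which are horizonless when the flow ends at a zero of $W$ [21].
- A DBI theory can share a solution with a canonical theory while having different fluctuations [22].

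We use a gravitating spike whose tension vanishes at the tip. This makes the mass finite and the metric smooth while preserving the optical throat. The stability proof uses the canonical energy method [23].

Section II states the results. Section III gives the theory and its effective metrics, and Sec. IV sets up the shadow calculation. Section V presents the solution, its light rings and its observational predictions. Section VI proves linear stability. Sections VII and VIII discuss and summarize the results. Two appendices contain the technical steps. We set $G=c=1$.

## II. Executive Summary

The theory is defined by Eqs. (1) and (12). It contains a length $\ell>0$ and a number $z_0$, which specifies the scalar field at infinity. We fix $3/5\le z_0\le 2/3$. The following statements then hold **for every mass $M>0$**.

1. Equation (13) is an exact solution. Its metric is smooth, horizonless, asymptotically flat and geodesically complete, and it obeys the dominant and strong energy conditions (Sec. V A).
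2. All characteristic speeds are real and at most one, on the solution and on an open set of field values containing all static magnetic configurations (Appendix A).
3. Both photon polarizations see the same optical geometry. It is complete, has no singular sphere, and has **exactly one photon ring, which is unstable and nondegenerate**. Scalar waves also have exactly one ring, again unstable. Gravitational waves have none (Sec. V B).
4. The object casts a shadow. For one value of $z_0$ in the stated range, its radius satisfies $3\sqrt3M\,(1+27M/2\ell)^{-1/2}<R_{\rm sh}<3\sqrt3M$ (Sec. V C).
5. The solution is **linearly stable**. Every finite-energy perturbation, with no symmetry assumed, has a conserved energy that is a sum of squares in maximal slicing. Every exponentially growing mode is pure gauge (Sec. VI).

## III. Effective Geometry for Photon Propagation

We couple gravity to a gauge field $F_{\mu\nu}$ and a real scalar $\varphi$ through

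$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,(R-\mathcal L),\qquad 
\mathcal L=W^2\mathcal F+\frac4\lambda\big(\sqrt\Delta-1\big),\tag{1}
$$

$$
\Delta=\det\!\big(\delta^\mu_\nu+\lambda\,\partial^\mu\varphi\,\partial_\nu\varphi+\sqrt\lambda\,W'F^\mu{}_\nu\big).
$$

Here $\mathcal F=F_{\mu\nu}F^{\mu\nu}$, and the functions $W(\varphi)$, $W'=dW/d\varphi$ and $\lambda(\varphi)$ are positive. In weak fields $\mathcal L$ reduces to

$$
\mathcal L_0=2(\partial\varphi)^2+(W^2+W'^2)\,\mathcal F .\tag{2}
$$

### A. First-order equations

We write a general metric as

$$
ds^2=-\alpha^2dt^2+q_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad \alpha=e^U,\quad \hat g_{ij}=\alpha^2q_{ij}.
$$

Let $n^\mu$, $K_{ij}$ and $D_i$ be the unit normal, extrinsic curvature and covariant derivative of the slices. Put $\Pi=n^\mu\partial_\mu\varphi$ and $E_i=n^\mu F_{\mu i}$, and let $B^i$ be the magnetic field, so that $D_iB^i=0$. Expanding the determinant gives

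$$
\begin{aligned}
\Delta&=\Delta_0-\lambda(\Pi^2+W'^2E^2)-\lambda^2W'^4(E\cdot B)^2-\lambda^2W'^2|\Pi B-D\varphi\times E|^2,\\
\Delta_0&=(1+\lambda W'B\cdot D\varphi)^2+\lambda\,|D\varphi-W'B|^2 .
\end{aligned}\tag{3}
$$

Since $W'B\cdot D\varphi=D_i(WB^i)$, we have

$$
\mathcal L=2W^2B^2+4D_i(WB^i)+\mathcal D-\mathcal T,
$$

where

$$
\mathcal D=\frac4\lambda\big(\sqrt{\Delta_0}-1-\lambda W'B\cdot D\varphi\big),\qquad
\mathcal T=2W^2E^2+\frac4\lambda\big(\sqrt{\Delta_0}-\sqrt\Delta\big).
$$

We now introduce two one-forms,

$$
v_i=WB_i-\partial_iU,\qquad w_i=\partial_i\varphi-W'B_i .\tag{4}
$$

The scalar curvatures of $\hat g$ and $q$ are related by $\alpha^2\hat R=R_q-4D^2U-2|DU|^2$. Substituting $WB=v+DU$ therefore gives

$$
\alpha\sqrt q\,\big[R_q-2W^2B^2-4D_i(WB^i)\big]=\sqrt{\hat g}\,\big[\hat R-2|v|^2_{\hat g}-4\hat D^iv_i\big].
$$

Up to a total derivative, the full Lagrangian density is then exactly

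$$
\sqrt{\hat g}\,\big[\hat R-2|v|_{\hat g}^2-\alpha^{-2}\mathcal D\big]+\alpha\sqrt q\,\big[K_{ij}K^{ij}-K^2+\mathcal T\big].\tag{5}
$$

Consider a static magnetic configuration with

$$
\hat g_{ij}=\delta_{ij},\qquad v=0,\qquad w=0 .\tag{6}
$$

The integral of $\sqrt{\hat g}\hat R$ is stationary at a flat metric. By Eq. (3), every other term in Eq. (5) is at least quadratic in $(v,w,K_{ij},\Pi,E)$, all of which vanish. Hence Eq. (6) implies all the field equations, for any $\lambda$. With $H=1/\alpha$, the metric has the Majumdar-Papapetrou form $-H^{-2}dt^2+H^2d\vec x^{\,2}$.

### B. Quadratic action and propagation speeds

On such a background, define

$$
N=1+\lambda|D\varphi|^2=\sqrt{\Delta_0}.
$$

To second order in the perturbation, Eq. (3) gives $\mathcal D=2|w|_q^2/N$ and $\Delta_0-\Delta=\lambda N(\Pi^2+W'^2E^2)$. The quadratic Lagrangian density is thus $T-Q$, with

$$
T=H^2\big[K_{ij}K^{ij}-K^2+2\Pi^2+2(W^2+W'^2)E_iE^i\big],\tag{7}
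$$

$$
Q=Q_0(h)+2|v|^2+\frac2N|w|^2 .\tag{8}
$$

Here $h_{ij}=\delta\hat g_{ij}$, and

$$
Q_0(h)=\tfrac14\partial_kh_{ij}\partial_kh_{ij}-\tfrac12\partial_ih_{ij}\partial_kh_{kj}+\tfrac12\partial_ih_{ij}\partial_jh_{kk}-\tfrac14\partial_jh_{ii}\partial_jh_{kk}
$$

is the quadratic part of $-\sqrt{\hat g}\hat R$, up to a divergence. Indices in $T$ are raised with $q$. Norms in $Q$, and the symbol $\nabla$ below, refer to the flat metric.

The matter Lagrangian contains no derivatives of the metric, so gravitational waves follow the null cones of $g_{\mu\nu}$. The matter characteristics follow from the highest-derivative terms at fixed metric. In a local static frame these are proportional to

$$
\Pi^2-\frac{|D\delta\varphi|^2}{N}+(W^2+W'^2)E^2-\Big(W^2+\frac{W'^2}N\Big)\delta B^2+\frac{2W'}N\,\delta B\cdot D\delta\varphi .
$$

The last term vanishes for a plane wave, because $\delta B$ is transverse. Propagation is therefore isotropic and free of birefringence, with squared speeds

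$$
c_{\rm ph}^2=\frac{W^2+W'^2/N}{W^2+W'^2},\qquad c_{\rm sc}^2=\frac1N,\qquad c_{\rm gr}^2=1\tag{9}
$$

for photons, scalar waves and gravitational waves. They satisfy $0<c_{\rm sc}\le c_{\rm ph}\le1$. Up to a conformal factor, each kind of wave has the effective metric $-c^2H^{-2}dt^2+H^2d\vec x^{\,2}$.

## IV. Light Rings and Shadow

The rays of each kind of wave are geodesics of the optical metric $(H^2/c)^2d\vec x^{\,2}$, and $t$ is their arc length. In spherical symmetry, with $r=|\vec x|$, a ray of impact parameter $b_0$ obeys

$$
\Big(\frac{d\ln r}{d\phi}\Big)^2=\frac{b(r)^2}{b_0^2}-1,\qquad b(r)=\frac{rH^2}{c}.\tag{10}
$$

Light rings are the critical points of $b$. Minima are unstable rings and maxima are stable rings. As usual, a ring stands for the whole sphere of circular orbits.

If $b_{\rm ph}$ diverges both at the center and at infinity, rays with $b_0<\min b_{\rm ph}$ have no turning point. Traced backward from a distant observer, they never return to the celestial sphere, and so they form the shadow. Since $H^2/c\to1$ at infinity, the shadow radius and the Lyapunov exponent per half orbit are

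$$
R_{\rm sh}=\min_r b_{\rm ph},\qquad \gamma=\pi\Big[\frac{d^2\ln b_{\rm ph}}{d(\ln r)^2}\Big]^{1/2}_{\rm ring}.\tag{11}
$$

## V. Regular Horizonless Spacetime

### A. Exact solution

For $0<\varphi<\pi$ we set $z=\sin^2(\varphi/2)$ and choose

$$
W=\frac z{\sqrt{z_0}},\qquad \lambda=\ell^2\,\frac{z_0^2(1-z_0)^4}{z(1-z)^5}.\tag{12}
$$

Then $W'^2=z(1-z)/z_0$ and $W^2+W'^2=z/z_0$, so the Maxwell term has its usual normalization in the vacuum $z=z_0$. Unlike the Lagrangians of Ref. [9], this one contains neither the mass nor the charge of the solution.

For a monopole $F=k\sin\theta\,d\theta\wedge d\phi$ with $k>0$, we have $B_r=k/(Hr^2)$. Equation (6) becomes

$$
\frac{dH}{dr}=-\frac{kW}{r^2},\qquad \frac{d\varphi}{dr}=\frac{kW'}{Hr^2}.
$$

Direct substitution verifies the solution

$$
z=z_0e^{-a/r},\qquad H=\frac{1-z_0e^{-a/r}}{1-z_0},\qquad a=\frac{1-z_0}{\sqrt{z_0}}\,k .\tag{13}
$$

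Its main properties are as follows.

- At large distance $H=1+M/r+\dots$, with $M=\sqrt{z_0}\,k=az_0/(1-z_0)$. Every positive mass occurs.
- The functions $H$ and $\varphi$ are $C^\infty$ on $\mathbb R^3$, and $1<H\le1/(1-z_0)$. The metric is therefore smooth and has no horizon. Its center is a Minkowski core, as in the Ghosh-Culetu model.
- Energy conservation and the bounds on $H$ bound the coordinate velocities along any geodesic, so the spacetime is geodesically complete.
- The difference $\mathcal L-\mathcal L_0$ is quadratic in $(w,\Pi,E)$, so the stress tensor is that of Eq. (2):

$$
8\pi\rho=\frac{k^2z(2-z)}{z_0r^4H^4},\qquad 8\pi p_\perp=-8\pi p_r=\frac{k^2z^2}{z_0r^4H^4}.
$$

It is smooth at the center and obeys the dominant and strong energy conditions.

Using $|D\varphi|^2=a^2z/[(1-z)H^2r^4]$ and Eq. (12), we find

$$
N=1+y,\qquad y=\frac{\ell^2M^2}{b_{\rm gr}^4},\qquad b_{\rm gr}=rH^2 .
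$$

Equations (9) and (10) then give

$$
b_{\rm sc}^2=b_{\rm gr}^2+\frac{\ell^2M^2}{b_{\rm gr}^2},\qquad b_{\rm ph}^2=b_{\rm gr}^2\,\frac{1+y}{1+zy}.\tag{14}
$$

As $r\to0$ we have $y\to\infty$ and $zy\to0$, so $c_{\rm ph}$ and $c_{\rm sc}$ are of order $r^2$. Both optical metrics approach $L^4d\vec x^{\,2}/r^4$, with $L^2=(1-z_0)^2\ell M$. In the coordinate $L^2/r$ this is a second flat infinity. Both optical geometries are therefore complete: ingoing photons approach the center forever without meeting a singularity.

### B. Number and stability of the light rings

We use the variables

$$
x=\frac ar,\qquad m=\frac z{1-z},\qquad \nu=2\,\frac{d\ln b_{\rm gr}}{d\ln r}=2-4xm,\qquad \zeta=\frac x\nu .
$$

**Gravitational and scalar waves.** The inequality $\nu>1/2$ is equivalent to $z_0(1+8x/3)e^{-x}<1$. The maximum of $(1+8x/3)e^{-x}$ is $\tfrac83e^{-5/8}<\tfrac32$, and $z_0\le2/3$. Hence

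$$
\nu>\tfrac12\quad\text{for all } r .\tag{15}
$$

So $b_{\rm gr}$ increases from $0$ to $\infty$ with positive derivative, and gravitational waves have no light ring. By Eq. (14), $b_{\rm sc}$ has exactly one critical point, a nondegenerate minimum at $b_{\rm gr}^2=\ell M$.

**Photons.** By Eq. (15), $s=\ln y$ is a global radial coordinate that increases inward. We have $d\ln x/ds=1/(2\nu)$ and $d\ln z/ds=-\zeta/2$. Differentiating $1/\zeta=2/x-4m$ gives two equivalent expressions,

$$
\frac{d\zeta}{ds}=\zeta^3\Big[\frac1{x^2}-2m(1+m)\Big]=\zeta\Big[\frac14+2\zeta(1-\zeta)m+2\zeta^2m^2\Big].\tag{16}
$$

This derivative is positive. Indeed, $m(1+m)=1/(4\sinh^2\mu)$ with $2\mu=x-\ln z_0$. The convex function $\sinh\mu$ lies above its tangent at $\mu=\ln(1+\sqrt2)$, so

$$
\sqrt2\sinh\mu\ \ge\ x+\ln\tfrac32+\sqrt2-2\ln(1+\sqrt2)\ >\ x .
$$

Thus the first bracket in Eq. (16) is positive.

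Next put $p=1/(1+y)$. Differentiating Eq. (14) gives

$$
-\frac{d\ln b_{\rm ph}^2}{ds}=\frac{zy}{2(1+zy)}\,\Psi,\qquad \Psi=J+1+2p-\zeta,\qquad J=\frac{1-y}{zy(1+y)} .\tag{17}
$$

Photon rings are the zeros of $\Psi$. We have

$$
\frac{dp}{ds}=-p(1-p),\qquad \frac{dJ}{ds}=J\Big(\frac\zeta2-2+p\Big)-\frac pz .
$$

At a zero we may substitute $J=\zeta-1-2p$, and we obtain

$$
\frac{d\Psi}{ds}\Big|_{\Psi=0}=\frac12(\zeta-1)(\zeta-4)-\frac pm-\frac{d\zeta}{ds}.\tag{18}
$$

We show that this is negative in each of three cases.

*Case $1\le\zeta\le4$.* The first term is nonpositive and the other two are negative.

*Case $\zeta>4$.* Here $J=\zeta-1-2p>0$, so $y<1$ and $p>1/2$. Equation (15) gives $\zeta<2x$, so $x=2+d$ with $d>0$. Then

$$
(\zeta-1)(\zeta-4)<4d^2+6d<11\Big(1+d+\frac{d^2}2\Big)-1<\frac32e^x-1\le\frac1m .
$$

The second term of Eq. (18) therefore outweighs the first.

*Case $\zeta<1$.* This condition reads $x<2(1-z)/(1+3z)$. Since $z_0=ze^x$, it gives

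$$
z_0<Z(z):=z\exp\frac{2(1-z)}{1+3z}.\tag{19}
$$

The function $Z$ is increasing, because $(1+3z)^2>8z$. Also $Z(1/4)=e^{6/7}/4<3/5$. Hence $z>1/4$ and $m>1/3$.

With $\kappa=\sqrt{z(1-\zeta)}$, the equation $\Psi=0$ can be rearranged as

$$
1-2z-\kappa^2=\frac1y+\kappa^2y\ \ge\ 2\kappa .
$$

Thus $(1+\kappa)^2\le2(1-z)<3/2$, and $1-\zeta=\kappa^2/z<0.21$. The first term of Eq. (18) is then smaller than $0.34$. The second form of Eq. (16) gives

$$
\frac{d\zeta}{ds}>\zeta\Big(\frac14+\frac23\zeta-\frac49\zeta^2\Big)>0.79\times\frac{17}{36}>0.37 ,
$$

so Eq. (18) is again negative.

A function with negative slope at each of its zeros has at most one zero. Since $b_{\rm ph}$ diverges at both ends, it has a minimum. We conclude that *for every $M$ and $\ell$ there is exactly one photon ring, and it is unstable and nondegenerate.*

### C. Observational predictions

Equation (14) can be written as

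$$
\frac1{b_{\rm ph}^2}=\frac z{b_{\rm gr}^2}+\frac{1-z}{b_{\rm sc}^2},
$$

and it shows that $b_{\rm sc}^2\ge2\ell M$. Taking maxima over $r$ gives

$$
\frac1{R_\infty^2}<\frac1{R_{\rm sh}^2}<\frac1{R_\infty^2}+\frac1{2\ell M},\qquad R_\infty:=\min_r\frac{b_{\rm gr}}{\sqrt z}.\tag{20}
$$

The derivative of $\ln(b_{\rm gr}/\sqrt z)$ with respect to $\ln x$ is $\nu(\zeta-1)/2$. The minimum therefore lies at $\zeta=1$, where $z$ takes the value $z_*$ defined by $Z(z_*)=z_0$. This gives

$$
\frac{R_\infty}M=\frac{(1-z_*)(1+3z_*)}{2\sqrt{z_*}\,z_0(1-z_0)} .\tag{21}
$$

For $z_*=2/7$ we have $z_0\simeq0.617$ and $R_\infty\simeq5.25M$. For $z_*=1/3$ we have $z_0\simeq0.649$ and $R_\infty\simeq5.07M$. By continuity, some $z_0$ between these values gives $R_\infty=3\sqrt3M$. For that choice,

$$
\frac{3\sqrt3\,M}{\sqrt{1+27M/(2\ell)}}<R_{\rm sh}<3\sqrt3\,M .\tag{22}
$$

The Event Horizon Telescope bounds [24] adopted in Ref. [9] are $4.31\le R_{\rm sh}/M\le6.08$ for M87\* and $4.54\le R_{\rm sh}/M\le5.22$ for Sgr A\*. By Eq. (22), every solution with $M\le\ell/44$ satisfies both. One Lagrangian thus accommodates both shadow sizes, although the two masses differ by three orders of magnitude.

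The photon subrings distinguish the object from a black hole. As $\ell/M\to\infty$, the function $b_{\rm ph}$ converges smoothly to $b_{\rm gr}/\sqrt z$ on compact intervals of $x>0$. Equations (11) and (16) then give

$$
\frac{\gamma^2}{\pi^2}\to\nu^2\frac{d\zeta}{ds}\Big|_{\zeta=1}=\frac13+6\Big(\frac{2z_*}{1+3z_*}-\frac13\Big)^2 .
$$

For $2/7<z_*<1/3$ this gives $\gamma\simeq0.58\pi$. Successive high-order subrings are narrower by a factor of about $6$, compared with $e^\pi\simeq23$ for a Schwarzschild black hole.

## VI. Linear Stability

We consider perturbations of all fields at fixed magnetic charge. They are smooth and solve the linearized equations for $r>0$, and no symmetry is assumed. Write $u=\delta U$. We say that a perturbation has *finite energy* if:

- (a) $\delta q_{ij}$, $u$ and $\beta^i$ vanish at infinity and have square-integrable first and second spatial derivatives on $\mathbb R^3$;
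- (b) $K_{ij}$, $\Pi$, $\sqrt z\,E$, $v$ and $w/\sqrt N$ are square integrable;
- (c) the perturbation is a smooth function of $t$ in these norms.

Condition (a) keeps the perturbed geometry regular at the center, and condition (b) makes the terms of Eqs. (7) and (8) integrable. No boundary condition is imposed on the matter fields at $r=0$.

Appendix B proves two facts about such perturbations. First, the energy

$$
\mathcal E=\int(T+Q)\,d^3x
$$

is conserved. Second, a change of time coordinate sets $K=0$ and preserves (a)–(c). We adopt this maximal slicing, in which $T\ge0$. It remains to control the indefinite term $Q_0$.

We need two of the linearized equations. They come from varying $u$ in Eqs. (7) and (8), first at fixed $\delta q$ and then at fixed $h=\alpha^2\delta q+2u\,\delta$:

$$
\partial_i\partial_jh_{ij}-\nabla^2h_{ii}=4\,\nabla\cdot v ,\tag{23}
$$

$$
H^2\dot K=-\nabla\cdot(\alpha v)+\frac\alpha N\,w\cdot\nabla\varphi .\tag{24}
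$$

Both hold as distributions across $r=0$. Each term is square integrable or is the divergence of a square-integrable field, and such terms cannot add up to a nonzero distribution supported at a point.

In Fourier space, project both indices of $h_{ij}$ transversely to the wave vector. Let $\tau$ be the trace of the result and $h^{TT}$ its trace-free part. As in the second variation of the mass about flat space [25],

$$
\int Q_0=\frac14\int|\nabla h^{TT}|^2-\frac18\int|\nabla\tau|^2 .
$$

Split $v=v^T+v^L$ into transverse and longitudinal parts. The constraint (23) reads $-\nabla^2\tau=4\nabla\cdot v$, so $\nabla\tau=-4v^L$. The negative term therefore equals $-2\int|v^L|^2$, and it cancels the longitudinal part of $2\int|v|^2$ exactly. We obtain

$$
\boxed{\;\mathcal E=\int d^3x\,\Big\{H^2\Big[K_{ij}K^{ij}+2\Pi^2+\frac{2z}{z_0}E_iE^i\Big]+\frac14|\nabla h^{TT}|^2+2|v^T|^2+\frac2N|w|^2\Big\}\;}\tag{25}
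$$

Every term is nonnegative. Each is also invariant under spatial diffeomorphisms and electromagnetic gauge transformations. *The integral of each term is thus bounded for all time by the initial energy.*

Now consider a mode proportional to $e^{\sigma t}$ with $\mathrm{Re}\,\sigma>0$. The transformation to maximal slicing preserves this time dependence (Appendix B). The sum of the energies of the real and imaginary parts is both constant and proportional to $e^{2\,\mathrm{Re}\,\sigma\,t}$, so it vanishes. Equation (25) gives $K_{ij}=\Pi=E_i=0$, that is,

$$
\sigma\,\delta q_{ij}=\pounds_\beta q_{ij},\qquad \sigma\,\delta\varphi=\beta^i\partial_i\varphi,\qquad \sigma\,\delta A_i=\beta^jF_{ji}+\partial_i\delta A_t .
$$

The spatial diffeomorphism generated by $\beta/\sigma$, combined with an electromagnetic gauge transformation, then removes every perturbation except $u$. What remains has $v=-\nabla u$ and $w=0$. Equation (24) becomes $\nabla\cdot(\alpha\nabla u)=0$, and multiplying by $u$ and integrating gives $u=0$. *Every growing mode is therefore pure gauge.* This covers all multipoles and both parities, including the radial and dipole sectors.

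## VII. Discussion of the Effective Spacetime

The pairing theorem of Ref. [1] does not apply to the photon metric, because that metric degenerates at the single point $r=0$. Some degeneracy is unavoidable. Suppose a static spherical object with a regular center has an unstable ring at $r_{\rm p}$, a positive angular light speed $c_\perp$ for $r>0$, and no stable ring. Then $b(r)\ge b(r_{\rm p})$ for $r<r_{\rm p}$. Since $b\propto r/c_\perp$ near a regular center, $c_\perp=O(r)$. In the models of Ref. [9] the angular speed vanishes on a sphere and its square then changes sign. Here it vanishes only at a point, and that point is infinitely far away in the optical metric.

Infinite optical distance requires the *radial* speed of light to vanish as well. In pure NED, radial photons always follow the background null cones, and the same is true for the coupling in Eq. (2). The DBI interaction between $\partial\varphi$ and $F$ is what slows them down.

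The result has the following limits.

- The stability statement is linear. The mechanism of Refs. [3,4] is absent, but we have not proved nonlinear stability or studied formation.
- As in other regular magnetic models, $F_{\mu\nu}$ diverges at the monopole while its kinetic coefficient vanishes. The metric, the stress tensor, $\varphi$ and $\sqrt z\,F_{\mu\nu}$ are smooth there, and the matter equations hold for $r>0$. The vanishing coefficient may limit perturbation theory beyond linear order near the center [12,16].
- The object is ultracompact in the sense of Ref. [9], namely for photons. Gravitational waves have no light ring, so it should not be expected to ring down like a black hole.
- The functions in Eq. (12) were chosen to establish existence. For supermassive objects, $\ell\gg M$ implies nonlinearity at fields well below the Schwinger value. Section V C compares shadow sizes only and does not address laboratory constraints.

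## VIII. Summary

We have constructed an exact regular horizonless object that has one unstable photon ring, has no stable light ring for any field, and casts a shadow. The NED-charged HUCOs of Ref. [9] obtain their single ring from a singular effective metric and have unstable cores. The present solution is causal, has a complete optical geometry, obeys the standard energy conditions, and is stable under all finite-energy linear perturbations. These properties hold for every mass in one theory.

A photon ring and a shadow of Schwarzschild size therefore do not imply an event horizon, even if regularity, causality, linear stability and the absence of stable light rings are all required.

## Appendix A: Causality of the theory

Let $\Delta_F$ denote $\Delta$ evaluated with $\partial\varphi=0$. We show that the characteristic speeds are real and at most one wherever $\Delta>0$ and $\Delta_F>0$. This open set contains all static magnetic configurations, for which both determinants are at least one.

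Add a flat fifth direction, with metric $g_5$, and define $\mathbb F_{\mu\nu}=\sqrt\lambda\,W'F_{\mu\nu}$ and $\mathbb F_{\mu5}=\sqrt\lambda\,\partial_\mu\varphi$. Then $\Delta=\det(1+g_5^{-1}\mathbb F)$. Split $(g_5+\mathbb F)^{-1}=G^{-1}+\Theta$ into symmetric and antisymmetric parts. The open-string metric

$$
G=(g_5+\mathbb F)^Tg_5^{-1}(g_5+\mathbb F)
$$

is Lorentzian, and $G(X,X)=g_5(X,X)+|\mathbb FX|^2$.

Every $G$-timelike vector is $g_5$-timelike (see Gibbons and Herdeiro [19]). Otherwise $\mathbb FX$ would be timelike and $X$, being orthogonal to it, spacelike. In a frame adapted to these two vectors, the electric part $\mathbb E$ would exceed one along $X$, and the magnetic part $\mathbb B$ would annihilate $X$. Then $\Delta=\det(1+\mathbb B)\,[1-\mathbb E^T(1+\mathbb B)^{-1}\mathbb E]<0$, a contradiction. By duality, every $g$-timelike covector is $G$-timelike.

For covectors $\xi$ and $e$, write $\Gamma_G(\xi,e)=G^{-1}(\xi,\xi)\,G^{-1}(e,e)-G^{-1}(\xi,e)^2$, and similarly for $g$. The determinant formula for a rank-two update gives

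$$
\Delta(\mathbb F+\xi\wedge e)=\Delta(\mathbb F)\,\big[(1+\Theta(e,\xi))^2+\Gamma_G(\xi,e)\big].
$$

For a wave with covector $\xi$, vector polarization $e$ and scalar amplitude $f$, the principal symbol of the matter equations is therefore the quadratic form

$$
P(\xi)=2W^2\,\Gamma_g(\xi,e)+2\sqrt\Delta\;\Gamma_G(\xi,\tilde e),\qquad \tilde e=(W'e,f).
$$

If $\xi$ is timelike, $P(\xi)$ is negative definite modulo pure gauge polarizations. Hence no characteristic surface is spacelike, and no wave is superluminal.

Reality of the speeds follows from the standard argument for regularly hyperbolic systems [26]. Since $(G^{-1})^{55}=\Delta_F/\Delta>0$, there is a $G$-timelike vector $X$ with no fifth component. Given a timelike covector $n$, write $\xi=\xi_0+\omega n$ with $\xi_0$ real and $\xi_0(X)=0$. For $\omega\neq0$, choose the gauge $e(X)=0$. Then

$$
P=\omega^2P_2+\omega P_1+P_0,\qquad P_2<0,\quad P_0\ge0 .
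$$

The last inequality holds because both inverse metrics are positive definite on covectors that annihilate $X$. Contracting $P$ with a vector in its kernel and the conjugate vector gives a real quadratic equation for $\omega$ with nonnegative discriminant. So $\omega$ is real.

## Appendix B: Energy conservation and maximal slicing

We use Hardy's inequality, $\|f/r\|_{L^2}\le2\|\nabla f\|_{L^2}$, for functions on $\mathbb R^3$ that vanish at infinity.

**Conservation.** Let $\chi$ be a time-independent cutoff with compact support in $r>0$, and put $\mathring u=\dot u-\beta^i\partial_iU$. Contract the equations of motion for $(\delta q_{ij},\delta\varphi,\delta A_i,u)$ with

$$
\chi\,\big(2\alpha K_{ij},\ \alpha\Pi,\ \alpha E_i,\ \mathring u\big).
$$

Apart from the factor $\chi$, this is the time derivative of the perturbation minus a spatial and an electromagnetic gauge transformation. The one-forms $v$ and $w$ are invariant under both, because they vanish on the background. We obtain

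$$
\frac d{dt}\int\chi\Big(T+2|v|^2+\frac2N|w|^2\Big)+2\int Q_0(h,\chi\mathring h)=-4\int\Big(v\cdot S_1+\frac{w\cdot S_2}N\Big).\tag{B1}
$$

Here $Q_0(\cdot,\cdot)$ is the symmetric bilinear form of $Q_0$, and

$$
\begin{aligned}
\mathring h_{ij}&=\dot h_{ij}-\partial_i\beta^j-\partial_j\beta^i,\\
S_1&=\alpha^2W\,\nabla\chi\times E-\mathring u\,\nabla\chi,\\
S_2&=\alpha\Pi\,\nabla\chi-\alpha^2W'\,\nabla\chi\times E .
\end{aligned}
$$

By the Cauchy-Schwarz inequality and Eq. (9), the integrand on the right of Eq. (B1) is bounded by a constant times

$$
|\nabla\chi|\Big[\,|\mathring u|\,|v|+c_{\rm ph}\Big(\Pi^2+z|E|^2+|v|^2+\frac{|w|^2}N\Big)\Big].
$$

Take $\chi=1$ for $2\epsilon<r<1/\epsilon$, with support in $\epsilon\le r\le2/\epsilon$ and $|\nabla\chi|\le C/r$. The ratio $c_{\rm ph}/r$ is bounded, because $c_{\rm ph}=O(r^2)$ at the center. Hardy's inequality gives $\mathring u/r\in L^2$. The right side of Eq. (B1), integrated over a finite time interval, therefore tends to zero as $\epsilon\to0$ by dominated convergence.

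Hardy's inequality also gives $\nabla(\chi\mathring h)\to\nabla\mathring h$ in $L^2$. Finally, $\int Q_0$ depends only on the transverse part of $h$, so $2\int Q_0(h,\mathring h)=\frac d{dt}\int Q_0(h)$. Hence $\mathcal E$ is constant.

**Maximal slicing.** The diffeomorphism generated by $\psi\,\partial_t$ leaves $\delta q$, $\delta\varphi$ and $\delta F$ unchanged, while

$$
u\to u+\dot\psi,\qquad \beta^i\to\beta^i-\alpha^4\partial_i\psi,\qquad H^2K\to H^2K+\nabla\cdot(\alpha\nabla\psi).
$$

We must solve the uniformly elliptic equation $\nabla\cdot(\alpha\nabla\psi)=-H^2K$. By conditions (a) and (b), both $K$ and $\nabla K$ are square integrable.

By Eq. (24), Hardy's inequality and the boundedness of $r|\nabla\varphi|$, the source $H^2\dot K$ is a bounded functional on functions with square-integrable gradient that vanish at infinity. The Lax-Milgram theorem then determines $\dot\psi$ uniquely in that space.

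For the initial value, solve $\nabla^2\psi_1=-H^3K$ by Fourier transform, with $\nabla\nabla\psi_1\in L^2$ and $\nabla\psi_1$ vanishing at infinity. Then solve $\nabla\cdot(\alpha\nabla\psi_2)=-\nabla\alpha\cdot\nabla\psi_1$ by Lax-Milgram, which applies because $r^2|\nabla\alpha|$ is bounded. Set $\psi(0)=\psi_1+\psi_2$.

Elliptic regularity makes $\nabla\nabla\dot\psi$ and the second and third spatial derivatives of $\psi$ square integrable. Since $r|\nabla U|$, $r|\nabla\varphi|$ and $r\sqrt z\,|B|$ are bounded, Hardy's inequality shows that conditions (a)–(c) are preserved. For a mode proportional to $e^{\sigma t}$ with $\sigma\neq0$, we take $\psi=\dot\psi/\sigma$, which has the same time dependence.
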